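\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Toric Fano varieties of large volume]{Toric K\"ahler-Einstein Fano varieties
with a fixed fraction of the maximal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\dc}{\mathfrak{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
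\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fix any $\theta>0$. We show that a toric K\"ahler-Einstein Fano manifold of large
dimension $n$ whose anti-canonical volume is at least $\theta(n+1)^n$ is the product
of a projective space and a manifold of dimension at most $e^2/(2\pi\theta^2)$.
If singularities are allowed, then all but finitely many such varieties are finite
quotients of members of finitely many infinite series. We also prove a splitting
theorem for toric singularities whose normalized volume is at least $\theta n^n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

For an $n$-dimensional $\Q$-Fano variety $X$, we set
\[
\vol(X):=((-K_X)^{\cdot n}),\qquad \Theta(X):=\frac{\vol(X)}{(n+1)^n}.
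\]
Assume that $X$ admits K\"ahler-Einstein metrics. Fujita \cite{fujita} proved that
$\Theta(X)\leq 1$, and that $\pr^n$ is the only manifold with $\Theta(X)=1$.
The toric case had been settled by Berman and Berndtsson \cite{BB17} and by Nill and
Paffenholz \cite{NP}. The next value is now known as well. Li and Miao \cite{LM}
showed that any other K\"ahler-Einstein Fano manifold has volume at most $2n^n$.
For toric log Fano pairs, the corresponding gap was conjectured by Andreasson and
Berman (see \cite{AB} for the case without boundary) and proved by Li, Miao and Zhang
\cite{LMZ}. For large $n$, these results describe the range where $\Theta(X)$ exceeds
approximately $2/e$.

It is natural to ask for a description of all $X$ with $\Theta(X)\geq\theta$, where
$\theta>0$ is \emph{arbitrary} and the dimension is not fixed. In this article we
give such a description for toric varieties, with no assumption on their
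singularities.

\begin{thm}[Main Theorem]\label{mainthm}
For any $\theta\in(0,1]$, there exist an integer $n_0(\theta)$ and a finite set
$\sC(\theta)$ of balanced cores $($see Definition \ref{core_dfn}$)$ with the following
properties. Let $X$ be a toric $\Q$-Fano variety of dimension $n\geq n_0(\theta)$ which
admits K\"ahler-Einstein metrics and satisfies $\vol(X)\geq\theta(n+1)^n$.
\begin{enumerate}
\item\label{main1}
If $X$ is smooth, then $X\simeq Y\times\pr^{n-k}$, where $Y$ is a $k$-dimensional toric
K\"ahler-Einstein Fano manifold $($possibly a point$)$ with
\[
\vol(Y)\geq\theta\cdot k!\,e^k\quad\text{and}\quad k\leq\frac{e^2}{2\pi\theta^2}.
\]
\item\label{main2}
If $X$ is $\Q$-factorial, then $X\simeq(Y\times\pr^{n-k})/G$, where $Y$ is a toric
K\"ahler-Einstein $\Q$-Fano variety satisfying the same inequalities.
\item\label{main3}
In general, $X\simeq X_q(\dc)/G$ for some $\dc\in\sC(\theta)$ and some $q\in\Z_{>0}$.
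\end{enumerate}
Here $G$ is a subgroup of the torus of order at most $1/\theta$, acting freely in
codimension one.
\end{thm}

A \emph{balanced core} $\dc$ is a finite piece of combinatorial data which does not
involve $n$. It defines a toric K\"ahler-Einstein $\Q$-Fano variety $X_q(\dc)$ for every
$q\gg 0$, and $\Theta(X_q(\dc))$ has a positive limit. Thus every balanced core does
occur for some $\theta$. Only finitely many $X$ with $\Theta(X)\geq\theta$ have
dimension less than $n_0(\theta)$. The bound on $k$ is asymptotically optimal as
$\theta\to 0$, as $Y=\pr^k$ shows. The $\Q$-factoriality in \eqref{main2} cannot be
dropped (Example \ref{core_ex}).

Theorem \ref{mainthm} controls the whole upper part of the set of volumes.

\begin{corollary}\label{intro_cor}
\begin{enumerate}
\item\label{cor1}
Let $X$ run through the toric K\"ahler-Einstein $\Q$-Fano varieties of all dimensions.
For any $\theta>0$, the numbers $\Theta(X)$ have only finitely many accumulation points
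bigger than $\theta$, and all of them belong to $\Q[e^{-1}]$.
\item\label{cor2}
For $n\gg 0$, the $n$-dimensional toric K\"ahler-Einstein Fano manifolds with
$\Theta(X)\geq 1/2$ are, in decreasing order of volume,
\[
\pr^n,\quad\pr^1\times\pr^{n-1},\quad\pr^2\times\pr^{n-2},\quad
\pr^1\times\pr^1\times\pr^{n-2},\quad\pr^3\times\pr^{n-3}.
\]
\end{enumerate}
\end{corollary}

The first step towards Theorem \ref{mainthm} is the following estimate. It holds in
every dimension, and its constant is independent of the dimension.

\begin{thm}\label{class_thm}
There exists an absolute constant $C$ such that any $n$-dimensional toric
K\"ahler-Einstein $\Q$-Fano variety $X$ with $\Theta(X)\geq\theta$ satisfies
\[
\rank\Cl(X)\leq C\theta^{-7}.
\]
Moreover, at least $n-C\theta^{-5}$ of the torus invariant prime divisors on $X$ are
$\Q$-linearly equivalent to each other.
\end{thm}

A power of $\theta^{-1}$ is necessary here (Remark \ref{poly_rmk}). The same argument
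has a local version. For an $n$-dimensional klt singularity $U$, let $\Theta(U)$ be its
normalized volume divided by $n^n$. Moraga and S\"uss \cite{MS} proved that, in a
\emph{fixed} dimension, only finitely many toric singularities satisfy
$\Theta(U)\geq\theta$. They also found the second largest value in the toric case;
for general klt singularities, see the preprint \cite{OAI}. We remove the dependence on
the dimension from their finiteness theorem.

\begin{thm}\label{local_thm}
There exists an absolute constant $C$ such that any $n$-dimensional $\Q$-Gorenstein
toric singularity $U$ with $\Theta(U)\geq\theta$ satisfies
$\rank\Cl(U)\leq C\theta^{-7}$ and
\[
U\simeq(U'\times\A^{n-k})/G,\qquad k\leq C\theta^{-5},\qquad |G|\leq 1/\theta.
\]
Here $U'$ belongs to a finite list of affine toric varieties depending only on
$\theta$. In particular, over all dimensions together, $\Theta(U)$ takes only finitely
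many values in $[\theta,1]$. Moreover, if $U$ is an isolated singularity and
$n>C\theta^{-5}$, then $U$ is a quotient singularity.
\end{thm}

We stress that we solve the classification problem only in the toric case.
Without that assumption the answer must be different, since $\Theta$ is also bounded
from below on hypersurfaces of fixed degree and large dimension. We prove nothing about
this more general problem. We also do not estimate $n_0(\theta)$.

We explain the strategy. The bound $\Theta(X)\leq 1$ comes from blowing up a single
smooth point \cite{fujita}. In the toric case, this amounts to applying Gr\"unbaum's
inequality to one simplicial cone which contains the polytope of $X$; this argument
goes back to Klartag (see \cite{BB17, NP}). We apply it simultaneously to \emph{all} the
bases consisting of rays of the fan, whether or not they span a cone of the fan. For a
Euclidean norm defined by the polytope, the sum of the vectors of any such basis is
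short, whereas no nonzero lattice vector is very short. On the other hand, two bases
which differ in $r$ elements can be merged into a basis whose sum has length at least
of order $\sqrt{r}$. The merging is a deterministic form of the swap rounding of
Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}. Hence $r$ is bounded, and the polytope
lies in one of finitely many series. Along a series, the barycenter condition is an
identity among the numbers $(1-\tau/s)^s$ with $\tau\in\Q$. The transcendence of $e$
separates its terms, and the equality case of the Brunn-Minkowski inequality then gives
the splitting. A splitting theorem of a different kind, for toric Fano manifolds of
nearly maximal Picard number, is due to Assarf and Nill \cite{AN}.

Section \ref{prelim_section} collects the known facts that we use.
In Section \ref{basis_section}, we study the bases consisting of rays.
In Section \ref{core_section}, we introduce cores and analyze the barycenter condition.
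The results stated above are deduced in Section \ref{proof_section}.

All varieties are defined over $\C$. The letter $N$ denotes a lattice of rank $n\geq 1$
with dual lattice $M$. The Lebesgue measure $|\cdot|$ on $M_\R$ gives $M$ covolume
one. For $j\in\Z_{\geq 0}$, the symbol $t_+^j$ means $t^j$ if $t>0$ and $0$ otherwise.
We refer to \cite{CLS} for toric geometry and to \cite{schneider} for convex geometry.

\section{Preliminaries}\label{prelim_section}

\subsection{Toric Fano varieties}\label{fano_section}

Let $X$ be an $n$-dimensional toric $\Q$-Fano variety, let $\sU\subset N$ be the set of
primitive generators of the rays of its fan, and let $D_u$ be the prime divisor
corresponding to $u\in\sU$. Set
\begin{equation}\label{P_eqn}
P:=\{x\in M_\R\,|\,\la u,x\ra\geq -1\text{ for all }u\in\sU\}.
\end{equation}
Each $u\in\sU$ defines a facet of the polytope $P$, and $\vol(X)=n!\,|P|$. The variety
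$X$ is $\Q$-factorial if and only if $P$ is simple. The space $\Cl(X)_\Q$ is generated
by the $D_u$, subject to the relations $\sum_u\la u,m\ra D_u\sim_\Q 0$ for $m\in M_\Q$.
Thus its dimension is $|\sU|-n$, and its dual is the space of linear relations among
the elements of $\sU$.

\begin{thm}[{\cite{WZ, BB13}}]\label{KE_thm}
$X$ admits K\"ahler-Einstein metrics if and only if the barycenter of $P$ is the origin.
\end{thm}

This is the only property of K\"ahler-Einstein metrics that we need. It is well known
to be equivalent, for toric $X$, to K-semistability and to Ding semistability.

\subsection{Toric singularities}\label{sing_section}

A \emph{$\Q$-Gorenstein toric singularity} $U$ is the affine toric variety, with its
torus fixed point, of an $n$-dimensional strongly convex rational cone
$\sigma\subset N_\R$ such that some $m_\sigma\in M_\Q$ takes the value $1$ on the set
$\sU$ of primitive ray generators. Its normalized volume is computed by a toric
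valuation (see \cite{blum}, and also \cite{MSY, MS}). This means that
\[
\Theta(U)=\min_{\xi}\left(\frac{\la\xi,m_\sigma\ra}{n}\right)^n
\int_{\sigma^\vee}e^{-\la\xi,y\ra}dy,
\]
where $\xi$ runs through the interior of $\sigma$. Define $P$ by \eqref{P_eqn}, so that
$P=\sigma^\vee-m_\sigma$. Since $\min_{t>0}e^{tA-n}t^{-n}=(A/n)^n$ for $A>0$, we have
\begin{equation}\label{local_eqn}
\Theta(U)=\min_{\xi}\,e^{-n}\int_Pe^{-\la\xi,x\ra}dx.
\end{equation}
By differentiating, we see that the measure $e^{-\la\xi,x\ra}dx$ on $P$ has barycenter
$0$ for a minimizer $\xi$ of \eqref{local_eqn}. The formula also shows that $\Theta$ is
multiplicative for products and that $\Theta(\A^1)=1$.

\subsection{Log-concave measures and integral matrices}\label{lc_section}

The image of a measure with log-concave density under a nonzero linear function again
has log-concave density, by Pr\'ekopa's theorem.

\begin{lemma}\label{lc_lem}
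\begin{enumerate}
\item\label{lc1}
{\rm(\cite{grunbaum})}
If $P\subset\R^n$ is a convex body, then any closed half-space containing its barycenter
contains at least the fraction $(n/(n+1))^n$ of its volume.
\item\label{lc2}
{\rm(\cite[Lemmas 5.4 and 5.5]{LV})}
Let $Z$ be a real random variable with log-concave density and standard deviation
$\varsigma$. Then $Z\leq\E Z$ holds with probability at least $1/e$, and the density of
$Z$ is at most $1/\varsigma$.
\item\label{lc3}
If moreover $\E Z=0$, then $\varsigma\leq 8\,\E\max\{-Z,0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We only need to deduce \eqref{lc3}. By \eqref{lc2}, $|Z|\leq t$ has probability at most
$2t/\varsigma$. Hence $2\,\E\max\{-Z,0\}=\E|Z|\geq\varsigma/4$.
\end{proof}

The following result is used only to make our bounds for class groups polynomial.

\begin{thm}[{\cite{LPSX}}]\label{modular_thm}
Let $\Delta\in\Z_{>0}$, and let $S\subset\Z^r\setminus\{0\}$ be a set spanning $\R^r$
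such that any $r$ elements of $S$ have determinant at most $\Delta$ in absolute value.
Then $S$ has at most $\Delta^2(r^2+r)/2$ elements up to sign.
\end{thm}

\section{Bases consisting of rays}\label{basis_section}

In this section, we fix $\theta\in(0,1]$, set $\lambda:=1+\log(1/\theta)$, and treat two
cases together.
\begin{itemize}
\item
\emph{The global case.} $X$ is a toric K\"ahler-Einstein $\Q$-Fano variety with
$\Theta(X)\geq\theta$, and $\xi:=0$.
\item
\emph{The local case.} $U$ is a $\Q$-Gorenstein toric singularity with
$\Theta(U)\geq\theta$, and $\xi$ is a minimizer of \eqref{local_eqn}.
\end{itemize}
Let $\mu$ be the probability measure on $P$ proportional to $e^{-\la\xi,x\ra}dx$.
It is log-concave with barycenter $0$. We define a Euclidean norm on $N_\R$ by
\[
\|v\|^2:=\int_P\la v,x\ra^2d\mu(x).
\]

\begin{definition}\label{basis_dfn}
A \emph{basis} is a subset $B\subset\sU$ which is a basis of the vector space $N_\R$.
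We write $d_B$ for the index in $N$ of the lattice generated by $B$, and set
\[
s_B:=\sum_{u\in B}u-\xi.
\]
\end{definition}

\subsection{Comparison with simplicial cones}\label{compare_section}

For a basis $B$, we define a log-concave probability measure $\nu_B$ as follows.
In the global case, $\nu_B$ is the uniform measure on the simplex
\[
S_B:=\{x\in M_\R\,|\,\la u,x\ra\geq -1\,\,(u\in B),\,\,\la s_B,x\ra\leq 0\},
\]
whose volume is $n^n/(n!\,d_B)$. In the local case, $\nu_B$ is the measure for which
the functions $\la u,x\ra+1$ $(u\in B)$ are independent exponential variables with mean
one.

\begin{lemma}\label{upper_lem}
For any basis $B$, we have the following.
\begin{enumerate}
\item\label{upper1}
$d_B\leq 1/\theta$.
\item\label{upper2}
$\mu\leq(\theta d_B)^{-1}\nu_B$ on the half-space $\{\la s_B,x\ra\leq 0\}$.
\item\label{upper3}
$\|s_B\|\leq 8\lambda$, and $\|u\|\leq 8$ for any $u\in\sU$.
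\end{enumerate}
\end{lemma}

\begin{proof}
Along with \eqref{upper1} and \eqref{upper2}, we show that
\begin{equation}\label{tail_eqn}
\mu(\la s_B,x\ra\leq -t)\leq e^{-t}/\theta\qquad(t\geq 0).
\end{equation}
In the global case, $P\cap\{\la s_B,x\ra\leq -t\}$ is contained in a simplex of volume
$(n-t)_+^n/(n!\,d_B)$, which is $S_B$ if $t=0$. Since $|P|\geq\theta(n+1)^n/n!$, this
gives \eqref{upper2} and \eqref{tail_eqn}. By Lemma \ref{lc_lem} \eqref{lc1},
\[
\frac{\theta n^n}{n!}\leq\left(\frac{n}{n+1}\right)^n|P|\leq|S_B|=\frac{n^n}{n!\,d_B},
\]
which is \eqref{upper1}. In the local case, on $P$ we have
\[
\frac{d\mu}{d\nu_B}=\frac{e^{\la s_B,x\ra}}{\Theta(U)\,d_B}.
\]
This gives \eqref{upper2} and $\int e^{-\la s_B,x\ra}d\mu\leq(\theta d_B)^{-1}$.
Then \eqref{upper1} follows from Jensen's inequality, and \eqref{tail_eqn} from
Markov's inequality.

By \eqref{tail_eqn}, the mean of $\max\{-\la s_B,x\ra,0\}$ is at most
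$\int_0^\infty\min\{1,e^{-t}/\theta\}dt=\lambda$. The mean of $\max\{-\la u,x\ra,0\}$ is
at most one. Thus \eqref{upper3} follows from Lemma \ref{lc_lem} \eqref{lc3}.
\end{proof}

\begin{remark}\label{finite_rmk}
By Cramer's rule, any nonzero coordinate of an element of $\sU$ with respect to $B$ is
of the form $\pm d_{B'}/d_B$ for some basis $B'$. Hence these coordinates lie in a
finite set depending only on $\theta$. Moreover, $\Z B\subset N\subset d_B^{-1}\Z B$.
In particular, there are only finitely many $X$ and $U$ in each dimension.
\end{remark}

The next lemma bounds the norm from below. Set $C_1:=768e^3$.

\begin{lemma}\label{lower_lem}
Let $B$ be a basis and $v\in N$. Write $v=d_B^{-1}\sum_{u\in B}a_uu$ with $a_u\in\Z$.
Then there exists $a\in\Z$, with $a=0$ in the local case, such that
\[
a^2+\sum_{u\in B}(a_u-a)^2\leq C_1\theta^{-2}\|v\|^2.
\]
In particular, $\|v\|^2\geq\theta^2/C_1$ for any $v\in N\setminus\{0\}$.
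\end{lemma}

\begin{proof}
We may assume that $v\neq 0$. Let $\varsigma$ be the standard deviation of $\la v,x\ra$
with respect to $\nu_B$, and set $t:=\theta d_B\varsigma/(4e)$.
By Lemmas \ref{upper_lem} \eqref{upper2} and \ref{lc_lem} \eqref{lc2},
\[
\mu\bigl(\la s_B,x\ra\leq 0,\ |\la v,x\ra|\leq t\bigr)
\leq\frac{2t}{\theta d_B\varsigma}=\frac{1}{2e},\qquad
\mu(\la s_B,x\ra\leq 0)\geq\frac{1}{e}.
\]
Hence $|\la v,x\ra|>t$ on a set of $\mu$-measure at least $1/(2e)$, and so
\[
(d_B\varsigma)^2\leq 32e^3\theta^{-2}\|v\|^2.
\]
In the local case $(d_B\varsigma)^2=\sum_ua_u^2$, and we are done.

In the global case, list the $a_u$ as $a_1,\dots,a_n$, set $a_0:=0$, and let $\bar{a}$
be the average of $a_0,\dots,a_n$. The functions $(\la u,x\ra+1)/n$ $(u\in B)$ are $n$
of the $n+1$ barycentric coordinates of $S_B$. The covariance matrix of the barycentric
coordinates is $\bigl(\delta_{ij}-\frac{1}{n+1}\bigr)/((n+1)(n+2))$. Therefore
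\[
(d_B\varsigma)^2=\frac{n^2}{(n+1)(n+2)}\sum_{i=0}^n(a_i-\bar{a})^2
\geq\frac{1}{6}\sum_{i=0}^n(a_i-\bar{a})^2.
\]
Let $a$ be an integer nearest to $\bar{a}$. Then $|a_i-a|\leq 2|a_i-\bar{a}|$ for all
$i$. Thus $\sum_{i=0}^n(a_i-a)^2\leq 24(d_B\varsigma)^2$, as required.

The last assertion holds since the left-hand side of the inequality is a positive
integer if $v\neq 0$.
\end{proof}

\subsection{Merging two bases}\label{merge_section}

The following is the key estimate of this article.

\begin{proposition}\label{merge_prop}
Any two bases $B$, $B'$ satisfy
\[
|B'\setminus B|\leq 256\,C_1\lambda^2\theta^{-2}.
\]
\end{proposition}

\begin{proof}
Set $r:=|B'\setminus B|$ and $m(B,B'):=(s_B+s_{B'})/2$. Assume that $r>0$ and take
$u\in B\setminus B'$. Write $u=\sum_{w\in B'}c_ww$, and let $c'_w$ be the coefficient of
$u$ in the expansion of $w$ with respect to $B$. Then $\sum_wc_wc'_w=1$, and $c'_w=0$ for
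$w\in B\cap B'$. Hence some $u'\in B'\setminus B$ satisfies $c_{u'}c'_{u'}\neq 0$.
This means that both
\[
B_1:=(B\setminus\{u\})\cup\{u'\}\quad\text{and}\quad
B'_1:=(B'\setminus\{u'\})\cup\{u\}
\]
are bases. (This is the classical symmetric exchange property.)

In each of the pairs $(B_1,B')$ and $(B,B'_1)$, the two bases differ in $r-1$ elements.
The values of $m$ on these pairs are $m(B,B')\pm(u'-u)/2$. By the parallelogram law and
Lemma \ref{lower_lem}, one of these two vectors has squared norm at least
\[
\|m(B,B')\|^2+\frac{\|u'-u\|^2}{4}\geq\|m(B,B')\|^2+\frac{\theta^2}{4C_1}.
\]
We replace $(B,B')$ with the corresponding pair and repeat. After $r$ steps we reach a
pair $(B'',B'')$, and
\[
\frac{r\theta^2}{4C_1}\leq\|s_{B''}\|^2\leq 64\lambda^2
\]
by Lemma \ref{upper_lem} \eqref{upper3}.
\end{proof}

\begin{proposition}\label{structure_prop}
There exists an absolute constant $C$ such that $|\sU|-n\leq C\theta^{-7}$ and the
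following holds. Any basis $B$ has a subset $I$ with $|I|\geq n-C\theta^{-5}$ such that,
for each $w\in\sU\setminus B$, the coefficient of $u\in I$ in the expansion of $w$ with
respect to $B$ is independent of $u$. In the local case, all these coefficients are zero.
\end{proposition}

\begin{proof}
Let $W$ be the linear span of $\sU\setminus B$, and set $r:=\dim W$. We may assume that
$r>0$. Take any linearly independent $w_1,\dots,w_r\in\sU\setminus B$, and extend them
to a basis $B'$ by elements of $B$. Proposition \ref{merge_prop} gives
$r\leq 256C_1\lambda^2\theta^{-2}$. The index of $\sum_j\Z w_j$ in $W\cap N$ divides
$d_{B'}$, and hence is at most $1/\theta$. Thus Theorem \ref{modular_thm} gives
\[
|\sU|-n\leq\theta^{-2}(r^2+r).
\]

Now fix such $w_1,\dots,w_r$. Since $\|w_j\|\leq 8$, Lemma \ref{lower_lem} shows that
all but at most $64C_1\theta^{-2}$ of the coordinates of $w_j$ with respect to $B$ take
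a common value, which is zero in the local case. Remove from $B$ the exceptional
elements for all $j$, and call the remaining set $I$. Then
$|I|\geq n-64C_1\theta^{-2}r$. The required property holds for $w_1,\dots,w_r$, and
hence for every element of $W$. Since $\lambda^4\theta$ is bounded on $(0,1]$, the
assertion follows.
\end{proof}

\section{Cores and their barycenters}\label{core_section}

\subsection{Cores}\label{core_dfn_section}

\begin{definition}\label{core_dfn}
\begin{enumerate}
\item
A \emph{core} $\dc=(N_1,L,\zeta)$ consists of a lattice $N_1$ of rank $k\geq 0$ with
dual lattice $M_1$, a finite set $L\subset N_1$ of primitive vectors, and a vector
$\zeta\in N_1$. We require that each $u\in L$ defines a facet of the polyhedron
\[
Q:=\{y\in M_{1,\R}\,|\,\la u,y\ra\geq -1\text{ for all }u\in L\},
\]
and that $Q\cap\{\la\zeta,y\ra\leq t\}$ is bounded for any $t\in\R$.
\item
For $q\in\Z_{>0}$, let $h_1,\dots,h_q$ be the standard basis of $\Z^q$ and set
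$h_0:=-\zeta-h_1-\dots-h_q\in N_1\oplus\Z^q$. The set $L\cup\{h_0,\dots,h_q\}$ defines,
by \eqref{P_eqn}, the polytope
\[
P_q:=\Bigl\{(y,z)\in Q\times\R^q\,\Big|\,z_i\geq -1,\ \sum_iz_i\leq 1-\la\zeta,y\ra\Bigr\}.
\]
If each of these vectors defines a facet of $P_q$, which is the case for $q\gg 0$, then
we write $X_q(\dc)$ for the corresponding toric $\Q$-Fano variety of dimension $k+q$.
\item
The core is \emph{balanced} if $P_q$ has barycenter $0$ for every $q\in\Z_{>0}$.
\end{enumerate}
\end{definition}

If $\zeta=0$, then $Q$ is the polytope of a toric $\Q$-Fano variety $Y$ and
$X_q(\dc)=Y\times\pr^q$. In this case, for any $q$, the polytope $P_q$ has barycenter
$0$ if and only if $Y$ admits K\"ahler-Einstein metrics.

\begin{proposition}\label{core_prop}
For any $\theta\in(0,1]$, there exists a finite set $\sC'(\theta)$ of cores with the
following property. Let $X$ be a toric K\"ahler-Einstein $\Q$-Fano variety with
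$\Theta(X)\geq\theta$ and $n\geq C\theta^{-5}+2$, where $C$ is as in Proposition
\ref{structure_prop}. Then $X\simeq X_q(\dc)/G$ for some $\dc\in\sC'(\theta)$, some $q$,
and some $G$ as in Theorem \ref{mainthm}. Moreover,
\begin{itemize}
\item
$P_q$ has barycenter $0$, and $\Theta(X_q(\dc))\geq\theta$,
\item
no $D_u$ with $u\in L$ is $\Q$-linearly equivalent to $D_{h_0}$, and
\item
$G$ is trivial if $X$ is smooth, and $P_q$ is simple if $X$ is $\Q$-factorial.
\end{itemize}
\end{proposition}

\begin{proof}
Take $I\subset B$ as in Proposition \ref{structure_prop}. For $u\in B$, let
$u^*\in M_\Q$ be the corresponding element of the dual basis. Then
\begin{equation}\label{equiv_eqn}
D_u\sim_\Q-\sum_{w\in\sU\setminus B}\la w,u^*\ra D_w,
\end{equation}
and the right-hand side is the same for all $u\in I$. Let $h_0,\dots,h_q$ be \emph{all}
the elements of $\sU$ whose divisors are $\Q$-linearly equivalent to these $D_u$. Note
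that $q\geq 1$. Let $L$ be the set of the remaining elements of $\sU$, and let $N_1$ be
the intersection of $N$ with the linear span of $L$.

In any linear relation among the elements of $\sU$, the vectors $h_0,\dots,h_q$ have the
same coefficient. Since the fan is complete, there is a relation in which all the
coefficients are positive. It follows that $\zeta:=-\sum_{i=0}^qh_i$ belongs to $N_1$,
and that $h_1,\dots,h_q$ induce a basis of $N_\R/N_{1,\R}$. In particular,
\[
k:=\rank N_1=n-q\leq C\theta^{-5}+1.
\]
The lattice $N':=N_1\oplus\Z h_1\oplus\dots\oplus\Z h_q$ contains $\sU$, and $P$ has the
form $P_q$. Each $u\in L$ defines a facet of $Q$, since it defines a facet of $P$.
The set $Q\cap\{\la\zeta,y\ra\leq q+1\}$ is the image of $P$ and so is bounded. Thus
$\dc:=(N_1,L,\zeta)$ is a core, and $X_q(\dc)$ is defined by the fan of $X$ with respect
to $N'$.

Hence $X\simeq X_q(\dc)/G$ with $G\simeq N/N'$, and $\vol(X_q(\dc))=|G|\vol(X)$. The
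action is free in codimension one since $\sU\subset N'$, and $|G|\leq d_B\leq 1/\theta$.
If $X$ is smooth, then $\sU$ generates $N$ and $G$ is trivial. The other listed
properties are clear from the construction.

Finally, choose $B_1\subset L$ such that $B_1\cup\{h_1,\dots,h_q\}$ is a basis, and apply
Remark \ref{finite_rmk} to this basis and to the vectors of $L\cup\{h_0\}$. We see that
the coordinates of $\zeta$ and of the elements of $L$ with respect to $B_1$ lie in a
finite set depending only on $\theta$, and that the index of $\Z B_1$ in $N_1$ is at
most $1/\theta$. Since $k$ is bounded, there are only finitely many possibilities for
$\dc$ up to isomorphism.
\end{proof}

\subsection{The barycenter condition}\label{bary_section}

Fix a core $\dc$ with $\zeta\neq 0$. For an affine function $\ell$ on $M_{1,\R}$ with
rational coefficients, let $g_\ell(t)dt$ be the push-forward of $\ell(y)dy|_Q$ by
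$\zeta$. The integral of $\ell$ over $Q\cap\{\la\zeta,y\ra\leq t\}$ is a polynomial in
$t$ on each interval cut out by the values of $\zeta$ at the vertices of $Q$, and it is
rational for rational $t$. Hence $g_\ell$ is a finite $\Q$-linear combination of the
functions $(t-\tau)_+^j$ with $\tau\in\Q$ and $j\in\Z_{\geq 0}$. We ignore the values of
such functions at finitely many points.

Set $t:=\la\zeta,y\ra$. The fiber of $P_q$ over $y\in Q$ has volume $(q+1-t)_+^q/q!$. If
it is nonempty, then it is a simplex with barycenter $z_i=-t/(q+1)$. Therefore $P_q$ has
barycenter $0$ if and only if
\begin{equation}\label{bary_eqn}
\int_\R g_v(t)\,(q+1-t)_+^q\,dt=0\quad\text{for all }v\in N_1.
\end{equation}

\begin{lemma}\label{trans_lem}
Let $g$ be a finite $\Q$-linear combination of the functions $(t-\tau)_+^j$ with
$\tau\in\Q$. Then the following are equivalent.
\begin{enumerate}
\item\label{trans1}
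$\int_\R g(t)(s-t)_+^{s-1}dt=0$ for infinitely many $s\in\Z_{>0}$.
\item\label{trans2}
The same holds for all $s\in\Z_{>0}$.
\item\label{trans3}
$g$ is a $\Q$-linear combination of the functions $t\,(t+r)_+^{r-1}$ with $r\in\Z_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The beta distribution on $[-r,s]$ with density proportional to $(t+r)^{r-1}(s-t)^{s-1}$
has mean zero. Thus \eqref{trans3} implies \eqref{trans2}, which implies \eqref{trans1}.

Assume \eqref{trans1}, and write $g=\sum_{\tau,j}c_{\tau,j}(t-\tau)_+^j/j!$. For any
integer $s>\max\{\tau,0\}$, we have
\[
\int_\R\frac{(t-\tau)_+^j}{j!}(s-t)_+^{s-1}dt=\frac{(s-\tau)^{s+j}}{s(s+1)\cdots(s+j)}.
\]
Dividing by $s^{s-1}$, we get
\[
\sum_\tau\left(1-\frac{\tau}{s}\right)^sR_\tau(s)=0,\qquad
R_\tau(s):=\sum_j\frac{c_{\tau,j}(s-\tau)^j}{(s+1)\cdots(s+j)}\in\Q(s),
\]
for infinitely many $s$. Suppose that some $R_\tau$ is nonzero. Then there exists
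$d\in\Z$ such that the limits $b_\tau:=\lim_{s\to\infty}s^dR_\tau(s)\in\Q$ exist and are
not all zero. Letting $s\to\infty$, we get $\sum_\tau b_\tau e^{-\tau}=0$. Since the
$\tau$ are distinct rational numbers, this contradicts the transcendence of $e$. Thus
$R_\tau=0$ for every $\tau$.

Fix $\tau$ which occurs in $g$, and let $r$ be the largest $j$ with $c_{\tau,j}\neq 0$.
Since $R_\tau=0$, we have $r\geq 1$. Only the term with $j=r$ can have a pole at $s=-r$,
so $\tau=-r$. Now subtract from $g$ the function
\[
c_{\tau,r}\left(\frac{(t+r)_+^r}{r!}-\frac{(t+r)_+^{r-1}}{(r-1)!}\right)
=\frac{c_{\tau,r}}{r!}\,t\,(t+r)_+^{r-1}.
\]
The difference still satisfies \eqref{trans1}. If $\tau$ occurred in it, then the same
argument would give $\tau=-r'$ for some $r'<r$, which is absurd. Repeating this for each
$\tau$, we get \eqref{trans3}.
\end{proof}

\begin{proposition}\label{balanced_prop}
Let $\dc$ be a core of rank $k$. If $P_q$ has barycenter $0$ for infinitely many $q$,
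then $\dc$ is balanced. In this case, there exist $b_0,\dots,b_k\in\Q$ such that, with
$n=k+q$,
\[
\vol(X_q(\dc))=\sum_{j=0}^kb_j\binom{n}{j}(n-j+1)^{n-j}.
\]
Moreover,
\[
\lim_{q\to\infty}\Theta(X_q(\dc))=\sum_{j=0}^k\frac{b_j}{j!\,e^j}
=e^{-k}\int_Qe^{-\la\zeta,y\ra}dy>0.
\]
\end{proposition}

\begin{proof}
If $\zeta=0$, then the assertions hold with $b_k=\vol(Y)$ and $b_j=0$ for $j<k$.
Assume that $\zeta\neq 0$. The first assertion follows from \eqref{bary_eqn} and
Lemma \ref{trans_lem}. Since $g_\zeta(t)=t\,g_1(t)$, the lemma also gives
\begin{equation}\label{g1_eqn}
g_1(t)=\sum_{r\geq 1}a_r(t+r)_+^{r-1}\qquad(a_r\in\Q).
\end{equation}
As $g_1$ is piecewise of degree at most $k-1$, we have $a_r=0$ for $r>k$. Therefore
\[
n!\,|P_q|=\frac{n!}{q!}\int_\R g_1(t)(q+1-t)_+^qdt
=\sum_{r=1}^ka_r(r-1)!\frac{n!}{(q+r)!}(q+r+1)^{q+r}.
\]
This is the required formula, with $j=k-r$ and $b_j=j!\,(r-1)!\,a_r$. The last assertion
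follows from $\binom{n}{j}(n-j+1)^{n-j}/(n+1)^n\to e^{-j}/j!$ and
$\int(t+r)_+^{r-1}e^{-t}dt=(r-1)!\,e^r$.
\end{proof}

\subsection{The simple case}\label{simple_section}

\begin{proposition}\label{simple_prop}
Let $\dc$ be a balanced core with $\zeta\neq 0$. Assume that $X_q(\dc)$ is defined and
is $\Q$-factorial for some $q$. Then $D_u\sim_\Q D_{h_0}$ on $X_q(\dc)$ for some
$u\in L$.
\end{proposition}

\begin{proof}
Let $-\kappa<0$ be the minimum of $\zeta$ on $Q$. Let $F$ be the compact face on which
it is attained, and let $p\geq 1$ be the codimension of $F$. If $y$ is a vertex of $F$,
then $(y,(-1,\dots,-1))$ is a vertex of the simple polytope $P_q$, and it lies on the
facets defined by $h_1,\dots,h_q$ but not on the one defined by $h_0$. Hence $Q$ is
simple at $y$. In particular, exactly $p$ facets of $Q$ contain $F$. Their normals
$u_1,\dots,u_p\in L$ are linearly independent, and $\zeta=\sum_iw_iu_i$ with all
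$w_i>0$. Set $x_i:=\la u_i,y\ra+1$, so that $\la\zeta,y\ra+\kappa=\sum_iw_ix_i$.

For $x\in\R_{\geq 0}^p$, let $F_x$ be the fiber over $x$ of the map
$(x_1,\dots,x_p)\colon Q\to\R_{\geq 0}^p$, and let $V(x)$ be its $(k-p)$-dimensional
volume. (A point has volume one.) By simplicity, for small $x$ the polytope $F_x$ has
the same combinatorial type as $F_0=F$, and its vertices are affine functions of $x$.
Thus $V$ is a polynomial near $0$, and $V(0)>0$.

\begin{claim}\label{V_claim}
We have $w_1=\dots=w_p=1$, and $V$ is constant near $0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{V_claim}]
Let $\E$ denote the average over the simplex
$\{x\in\R_{\geq 0}^p\,|\,\sum_iw_ix_i=1\}$. There is a constant $c>0$ such that, for
small $\tau>0$ and $t=\tau-\kappa$,
\[
g_1(t)=c\,\tau^{p-1}\,\E[V(\tau x)],\qquad g_{x_i}(t)=c\,\tau^p\,\E[x_iV(\tau x)].
\]
On the other hand, the support of $g_1$ begins at $-\kappa$. Hence $\kappa$ is the
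largest $r$ with $a_r\neq 0$ in \eqref{g1_eqn}, and $g_1(t)=a_\kappa\tau^{\kappa-1}$ for
$0<\tau<1$. Comparing the two expressions, we get $\kappa=p$, $a_p=cV(0)$ and
\begin{equation}\label{V0_eqn}
\E[V(\tau x)]=V(0).
\end{equation}
Similarly, Lemma \ref{trans_lem} shows that $g_{u_i}(t)=a'\,t\,\tau^{p-1}$ for
$0<\tau<1$, with some constant $a'$. Since $g_{x_i}=g_{u_i}+g_1$ is $O(\tau^p)$, we must
have $a'=a_p/p$. Thus $g_{x_i}(t)=a_p\tau^p/p$, that is,
\begin{equation}\label{V1_eqn}
\E[x_iV(\tau x)]=V(0)/p.
\end{equation}

Letting $\tau\to 0$ in \eqref{V1_eqn} and using $\E[x_i]=1/(pw_i)$, we get $w_i=1$.
Let $V_1$ be the linear part of $V$ at $0$. The coefficient of $\tau$ in \eqref{V1_eqn}
gives $\E[x_iV_1(x)]=0$ for all $i$. Hence $\E[V_1(x)^2]=0$, and so $V_1=0$.

If $p=k$, then $V$ is constant near $0$ by definition. Otherwise $V^{1/(k-p)}$ is
concave by the Brunn-Minkowski inequality, and its derivative at $0$ vanishes. Thus
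$V(x)\leq V(0)$ for small $x\in\R_{\geq 0}^p$, and equality holds by \eqref{V0_eqn}.
\end{proof}

For small $x$, we have $(F+F_x)/2\subset F_{x/2}$, and $F$, $F_x$, $F_{x/2}$ have the
same volume. By the equality case of the Brunn-Minkowski inequality
\cite[Theorem 7.1.1]{schneider}, $F_x=F+\phi(x)$ for some $\phi(x)\in M_{1,\R}$. (This
is trivial if $p=k$.) A translate of $F$ cannot contain a different one. Hence the
convexity of $Q$ shows that $\phi$ preserves convex combinations, and so $\phi$ extends
to a linear map $\R^p\to M_{1,\R}$.

Set $Q':=F+\phi(\R_{\geq 0}^p)$. The polyhedra $Q$ and $Q'$ agree near $F$, and every
facet of $Q'$ meets $F$. Thus every facet inequality of $Q'$ holds on $Q$, that is,
$Q\subset Q'$. It follows that the recession cone of $Q$ is $\phi(\Gamma)$ for some
closed convex cone $\Gamma\subset\R_{\geq 0}^p$. The image of $Q$ in $\R_{\geq 0}^p$
lies within a bounded distance of $\Gamma$, and $V\leq V(0)$ everywhere. On the other
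hand, \eqref{g1_eqn} gives $g_1(t)\sim a_pt^{p-1}$ as $t\to\infty$, and the
corresponding density for $Q'$ is $a_p(t+p)_+^{p-1}$. Therefore
\[
1=\lim_{t\to\infty}\frac{|Q\cap\{\la\zeta,y\ra\leq t\}|}{|Q'\cap\{\la\zeta,y\ra\leq t\}|}
\leq\frac{|\Gamma\cap\{\sum_ix_i\leq 1\}|}{|\R_{\geq 0}^p\cap\{\sum_ix_i\leq 1\}|}.
\]
Hence $\Gamma=\R_{\geq 0}^p$, and $Q=Q'$.

Set $m:=\phi(1,0,\dots,0)$. Then $\la u_i,m\ra=\delta_{1i}$, and $\la\zeta,m\ra=w_1=1$.
Any other element of $L$ defines a facet of the form
$(\text{a facet of }F)+\phi(\R_{\geq 0}^p)$, and so vanishes on $m$. In particular, $m$
is rational. Extend $m$ by zero on $h_1,\dots,h_q$. Then $\la h_0,m\ra=-1$, and the
relation defined by $m$ is $D_{u_1}-D_{h_0}\sim_\Q 0$.
\end{proof}

\begin{example}\label{core_ex}
Let $\alpha,\beta,\gamma$ be a basis of $N_1=\Z^3$, viewed as coordinates on $M_{1,\R}$.
\begin{enumerate}
\item
Take $L=\{\alpha\pm\beta,\ \alpha\pm\gamma\}$ and $\zeta=3\alpha$. The slice of $Q$ at
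level $\alpha\geq -1$ is a square of area $4(1+\alpha)^2$. Thus $g_1$ is proportional to
$(t+3)_+^2$.
\item
Take $L=\{2\alpha\pm\gamma,\ \pm\beta,\ \alpha\pm\beta\pm\gamma\}$ and $\zeta=4\alpha$.
The slice of $Q$ at level $\alpha\geq -1/2$ is given by
\[
|\beta|+|\gamma|\leq 1+\alpha,\qquad|\beta|\leq 1,\qquad|\gamma|\leq 1+2\alpha.
\]
For either sign of $\alpha$, its area is $2(1+\alpha)^2-2\alpha^2=4\alpha+2$. Thus $g_1$
is proportional to $(t+2)_+$.
\end{enumerate}
In both cases $g_\beta=g_\gamma=0$ by symmetry, so the core is balanced by
Lemma \ref{trans_lem}. The limits of $\Theta(X_q(\dc))$ are $8/27$ and $1/(4e)$,
respectively. Each element of $L$ occurs in a linear relation among the elements of $L$.
Hence $D_{h_0},\dots,D_{h_q}$ form a full $\Q$-linear equivalence class of invariant
prime divisors, and $\sum_ih_i\neq 0$. In contrast, the rays coming from a factor
$\pr^m$ of a product form such a class with sum zero. Therefore $X_q(\dc)$ is not a toric
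quotient $(Y\times\pr^m)/G$ as in Theorem \ref{mainthm} \eqref{main2} with $m\geq 8$.
\end{example}

\section{Proofs}\label{proof_section}

\begin{proof}[Proof of Theorem \ref{class_thm}]
Since $\rank\Cl(X)=|\sU|-n$, the assertions follow from Proposition
\ref{structure_prop} and \eqref{equiv_eqn}.
\end{proof}

\begin{remark}\label{poly_rmk}
For a large prime $p$, the vectors $\pm(i,p-i^2)$ with $1\leq|i|<\sqrt{p}$ are primitive
and are the vertices of a centrally symmetric polygon contained in
$[-\sqrt{p},\sqrt{p}]\times[-p,p]$. They define a toric K\"ahler-Einstein surface $Y$
with $\rank\Cl(Y)=4\lfloor\sqrt{p}\rfloor-2$ and $\vol(Y)\geq 4p^{-3/2}$. The products
$Y\times\pr^{n-2}$ show that the exponent $7$ in Theorem \ref{class_thm} cannot be
replaced with a number smaller than $1/3$, even for large $n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{local_thm}]
We apply Proposition \ref{structure_prop} in the local case. It bounds
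$\rank\Cl(U)=|\sU|-n$. Take $I\subset B$ as in the proposition, let $\sigma'$ be the cone
generated by $\sU\setminus I$, and let $N_1$ be the intersection of $N$ with its linear
span. Then $k:=\rank N_1=n-|I|\leq C\theta^{-5}$, and
$\sigma=\sigma'\times\R_{\geq 0}^{I}$. The lattice $N':=N_1\oplus\Z I$ contains $\sU$,
so its index in $N$ is at most $d_B\leq 1/\theta$. Hence
$U\simeq(U'\times\A^{n-k})/G$, where $U'$ is defined by $(\sigma',N_1)$ and
$G\simeq N/N'$.

By Remark \ref{finite_rmk}, there are only finitely many possibilities for $U'$. By
\eqref{local_eqn}, we have $\Theta(U)=\Theta(U')/|G|$, where $\Theta$ of a point is one.
This gives the finiteness of the set of values. Finally, if $k<n$, then $\sigma'$ is a
proper face of $\sigma$. If in addition the singularity is isolated, then $\sigma'$ is a
smooth cone, so $\sigma$ is simplicial and $U$ is a quotient singularity.
\end{proof}

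\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\sC'(\theta)$ be as in Proposition \ref{core_prop}, and let $\sC(\theta)$ be the set
of its balanced members with $\lim_q\Theta(X_q(\dc))\geq\theta$. Take
$\dc\in\sC'(\theta)\setminus\sC(\theta)$. By Proposition \ref{balanced_prop}, there are
only finitely many $q$ such that $P_q$ has barycenter $0$ and
$\Theta(X_q(\dc))\geq\theta$. Since $\sC'(\theta)$ is finite, we can choose
$n_0(\theta)\geq C\theta^{-5}+2$ such that the core given by Proposition \ref{core_prop}
belongs to $\sC(\theta)$ whenever $n\geq n_0(\theta)$. This proves \eqref{main3}.

Assume that $X$ is $\Q$-factorial. Propositions \ref{core_prop} and \ref{simple_prop}
show that $\zeta=0$. Thus $X_q(\dc)=Y\times\pr^{n-k}$, where $Y$ admits
K\"ahler-Einstein metrics. Since $\dc\in\sC(\theta)$, we have
$\vol(Y)/(k!\,e^k)\geq\theta$. If $k\geq 1$, then the inequality $\vol(Y)\leq(k+1)^k$
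of \cite{BB17, fujita} and Stirling's formula give
\[
\theta\leq\frac{(k+1)^k}{k!\,e^k}\leq\frac{e}{\sqrt{2\pi k}}.
\]
This proves \eqref{main2}. If $X$ is smooth, then $G$ is trivial, and hence $Y$ is
smooth. This proves \eqref{main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro_cor}]
\eqref{cor1}
By Remark \ref{finite_rmk}, an accumulation point bigger than $\theta$ is a limit along a
sequence whose dimensions tend to infinity. By Theorem \ref{mainthm} \eqref{main3}, it
equals $|G|^{-1}\lim_q\Theta(X_q(\dc))$ with $\dc\in\sC(\theta)$ and $|G|\leq 1/\theta$.
There are finitely many such numbers, and they belong to $\Q[e^{-1}]$ by Proposition
\ref{balanced_prop}.

\eqref{cor2}
By Theorem \ref{mainthm} \eqref{main1}, $X\simeq Y\times\pr^{n-k}$ with $k\leq 4$ and
$\vol(Y)\geq k!\,e^k/2$. The case $k=4$ is impossible since $12e^4>625$. If $k=3$, then
$\vol(Y)>60$, and so $Y\simeq\pr^3$ by \cite{LM}. If $k=2$, then $\vol(Y)\geq 8$, and so
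$Y$ is $\pr^2$ or $\pr^1\times\pr^1$, because the blowup of $\pr^2$ at a point admits no
K\"ahler-Einstein metric. Conversely, along the five listed series, $\Theta$ tends to
\[
1>\frac{2}{e}>\frac{9}{2e^2}>\frac{4}{e^2}>\frac{32}{3e^3},
\]
and all these numbers are bigger than $1/2$.
\end{proof}

\end{document}
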